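\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcounter{sscounter}[section]
\renewcommand{\thesscounter}{\thesection.\arabic{sscounter}}
\newcommand{\ssnnl}[1]{\par\medskip\noindent\refstepcounter{sscounter}\textbf{\thesscounter.#1}}
\newcommand{\proof}{\par\smallskip\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
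\newcommand{\vv}{\mathbf{v}}
\newcommand{\wt}{\varpi}
\newcommand{\vt}{\vartheta}
\newcommand{\vol}{\mathrm{vol}_\cA}
\newcommand{\dlog}{d\log}

\begin{document}

\title{Hypergeometric Systems in two Variables\\ as Differential Equations on Dimer Models.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every non-resonant GKZ hypergeometric system in two variables, regular or confluent, is equivalent to a first order system $K\,\vt F=K^\sigma F$ which can be read off from a dimer model. Here $K$ is the Kasteleyn matrix with Stienstra's critical weights, and $K^\sigma$ arises by multiplying the weight of each edge with the exponent of a $\Gamma$-series. The system is integrable for all values of the parameters. In the regular case its poles on the torus lie on the zero locus of the principal $\cA$-determinant. Perfect matchings index bases of solutions, the inverse of $K$ is a sum of products of hypergeometric series, and the contiguity operators are quotients of two Kasteleyn matrices. This explains the coincidences between dimer models and hypergeometric systems which Stienstra observed in 2007.
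\end{abstract}

\section{Introduction}

A rank $2$ subgroup $\LL\subset\ZZ^N$ determines a hypergeometric system in the sense of Gelfand, Kapranov and Zelevinsky \cite{gkz1}, whose solutions are essentially functions of two variables. The series of Appell and Horn are the classical examples. In \cite{S1} Stienstra attached to the same $\LL$ a dimer model, i.e. a bipartite graph on a torus, and noticed two coincidences. The size of the Kasteleyn matrix of the graph is the generic rank of the hypergeometric system. And for certain \emph{critical weights} its determinant is the principal $\cA$-determinant, which describes the singularities of the system. The second statement was a conjecture in \cite{S1} and became a theorem in \cite{S2}. In Question Q1 of \cite{S1} both are put forward as signs of a deeper relation between hypergeometric functions and the dimer models of toric Calabi-Yau singularities.

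The present paper supplies such a relation: \emph{the Kasteleyn matrix is the leading coefficient of the hypergeometric differential equation.} The formula is short. The black nodes $\vp$ of the graph label contiguous hypergeometric functions $\Phi_\vp(u_1,\ldots,u_N)$. Every edge $e$ lies on two zigzag paths $i(e)$ and $j(e)$, and has a critical weight $\wt(e)$. It also singles out a monomial $\vu^{\gamma(e)}$, which has the homogeneity of $\Phi_{\vp(e)}$ and does not involve $u_{i(e)}$ and $u_{j(e)}$. Then at every white node
\begin{equation}\label{eq:intro}
\sum_{e\textrm{ at this node}}\;\frac{\wt(e)}{u_{i(e)}u_{j(e)}}
\left(d\Phi_{\vp(e)}-\Phi_{\vp(e)}\,\dlog\vu^{\gamma(e)}\right)\;=\;0\,.
\end{equation}
We call these equations the \emph{Kasteleyn system}. Our main result, Theorem \ref{thm:main}, says that the Kasteleyn system is completely integrable for all parameters and that for non-resonant parameters it is equivalent to the GKZ system. So the matrix has the right size because its columns index a basis of the $\mathcal D$-module. Its determinant gives the singularities because it is the matrix one must invert to solve for the derivatives. A small change in the weights covers the confluent systems as well.

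The other tools of dimer theory also acquire a hypergeometric meaning. The edges in a perfect matching at a vertex of the secondary polygon index a basis of series solutions. The inverse Kasteleyn matrix is a bilinear expression in these series and their duals (Theorem \ref{thm:inverse}). Shifting a parameter is effected by a quotient of two Kasteleyn matrices, and in the regular case the dependence of its determinant on the parameters is an explicit product of linear forms (Theorem \ref{thm:contiguity}).

Pfaffian forms of GKZ systems are usually computed one system at a time, with Gr\"obner bases; see \cite{HNT,MT}. Closed formulas are known for special families, such as integrals attached to hyperplane arrangements \cite{GM} and the series of \cite{MO}. I know of no earlier closed formula for all systems in two variables.

Several ideas below have predecessors. The telescoping sum which proves (\ref{eq:intro}) is a version, for differential operators, of the cyclic sum of Pl\"ucker coordinates in \cite{S2}. That sum in turn resembles the identity behind Kenyon's discrete exponential functions \cite{Ke}. The pairing in \ref{prop:pairing} is of the type found by Borisov and Han \cite{BH}, and expansions of intersection numbers in products of $\Gamma$-series appear in \cite{GMH}. What is new here is that in a suitable basis the pairing is a square matrix, equal to the Kasteleyn matrix, and that the connection has the same shape.

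The results are confined to lattices of rank $2$. I do not obtain a closed formula in more variables, and Question Q2 of \cite{S1}, on Belyi functions, is not answered here.

Section \ref{sec:surfaces} collects the combinatorics and Section \ref{sec:families} the hypergeometric notions. Section \ref{sec:system} derives the Kasteleyn system and Section \ref{sec:inverse} solves it by series. Section \ref{sec:main} contains the main theorem and Section \ref{sec:contiguity} treats contiguity.

\section{Rank $2$ subgroups of $\ZZ^N$ and perfect surfaces.}\label{sec:surfaces}

\ssnnl{ Notation.}\label{notation}
Throughout, $B$ is an integer $2\times N$-matrix of rank $2$ with non-zero columns $\vb_1,\ldots,\vb_N$ such that $\vb_1+\ldots+\vb_N=0$. For $m\in\ZZ^2$ we write $mB=(m\cdot\vb_1,\ldots,m\cdot\vb_N)$. These vectors form the lattice $\LL$. The standard basis of $\ZZ^N$ is $\ve_1,\ldots,\ve_N$, the linear map $\pi:\RR^N\rightarrow\RR^2$ sends $\ve_i$ to $\vb_i$, and $\sJ(x,y)=(y,-x)$. The \emph{level} of a point of $\ZZ^N$ is the sum of its coordinates.

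\ssnnl{ Definition.} (cf. \cite{S1} 6.9)
A \emph{perfect surface} is an $\LL$-invariant union $\cS$ of unit squares with vertices in $\ZZ^N$, such that $\pi$ maps $\cS$ homeomorphically onto $\RR^2$ and the vertices of $\cS$ lie in three levels. Vertices in the top level are \emph{black} and those in the bottom level are \emph{white}.

A square $e$ in $\cS$ has one white vertex $\vq(e)$ and one black vertex $\vp(e)=\vq(e)+\ve_i+\ve_j$. Since $\pi$ is injective on $e$, we can order $i$ and $j$ so that $\det(\vb_i,\vb_j)>0$. We call $(i,j)=(i(e),j(e))$ the \emph{type} of $e$. The black-white diagonals form a bipartite graph on the torus $\cS/\LL$. This is the \emph{dimer model}. We identify its edges with the squares modulo $\LL$.

\ssnnl{}\label{gulotta}
The existence of perfect surfaces was left open in \cite{S1} 6.10. It follows from Gulotta's algorithm \cite{Gu}, in the form given in \cite{S3} (the ``good patterns of zigzags''). We use the following statement.

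\emph{Given primitive vectors in $\ZZ^2$ which span $\RR^2$ and have sum $0$, there are oriented simple closed curves on the torus with these homology classes, crossing transversally and without triple points, which cut the torus into discs, such that:
\begin{enumerate}
\item[(a)] two curves meet in as many points as the absolute value of their intersection number;
\item[(b)] at each crossing one adjacent disc has positively oriented boundary and the opposite disc has negatively oriented boundary.
\end{enumerate}}

\ssnnl{ Proposition.}\label{prop:exist}
\textit{Every $B$ as in \ref{notation} has a perfect surface.}

\proof
Write $\vb_i=d_i\vb_i'$ with $\vb_i'$ primitive and $d_i>0$. Take curves as in \ref{gulotta}, with $d_i$ curves labeled $i$. Choose their classes so that a loop of class $m$ crosses each curve with label $i$ algebraically $m\cdot\vb_i'$ times from right to left. Lift the picture to the plane. Assign vectors in $\ZZ^N$ to the discs by the rule that crossing a curve with label $i$ from right to left adds $\ve_i$. Translation by $m$ then adds $mB$.

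By (a) two curves with the same label do not meet. So the dual cell complex, which has one square for each crossing, is mapped equivariantly onto a union $\cS$ of unit squares in $\RR^N$. Again by (a), the composite with $\pi$ preserves the orientation of every square. Hence the angles around each vertex add up to a positive multiple of $2\pi$. The sum of all angles in one period is $2\pi$ times the number of squares, and on a torus there are as many squares as vertices. So each multiple is $2\pi$, and the composite is a local homeomorphism. Being equivariant for cocompact lattices, it is a covering of $\RR^2$, hence a homeomorphism.

By (b) the top and bottom vertices of a square are discs with positively and negatively oriented boundary, and the other two vertices are not. Thus two squares with a common side have a common top or a common bottom vertex. So all squares occupy the same three levels.
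\qed

\medskip
From now on a perfect surface $\cS$ is fixed.

\ssnnl{ Lemma.}\label{lem:squares}
\textit{
\begin{enumerate}
\item The squares at a given black or white vertex can be ordered cyclically with types $(i_1,i_2),(i_2,i_3),\ldots,(i_k,i_1)$. The corresponding cones $\RR_{\geq0}\vb_{i_t}+\RR_{\geq0}\vb_{i_{t+1}}$ cover $\RR^2$ without overlap.
\item If $\det(\vb_i,\vb_j)>0$, then every pair of integers is $(\vp(e)_i,\vp(e)_j)$ for exactly one square $e$ of type $(i,j)$. So modulo $\LL$ there are $\det(\vb_i,\vb_j)$ squares of this type.
\end{enumerate}}

\proof
The first statement expresses that $\pi$ is a homeomorphism near the vertex. For the second let $f:\RR^2\rightarrow\RR^2$ be the inverse of $\pi|_\cS$ followed by the projection onto the coordinates $i,j$. We have $\pi(mB)=Gm$ with $G=\sum_k\vb_k\vb_k^t$ positive definite. By periodicity $f$ lies at bounded distance from the linear map $x\mapsto(\vb_i\cdot G^{-1}x,\,\vb_j\cdot G^{-1}x)$, which has positive determinant. So $f$ is proper of degree $1$. It maps the image of each square of type $(i,j)$ onto a unit square, preserving the orientation. It maps the images of all other squares into the lines of the integer grid. Therefore each unit square is covered exactly once.
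\qed

\ssnnl{}\label{matching}
Let $\vv\in\RR^2$ have irrational slope. As in \cite{S1} 7.2 we put
$$
P_\vv=\{\,e\bmod\LL\;|\;\vv\in\RR_{>0}\vb_{i(e)}+\RR_{>0}\vb_{j(e)}\,\}\,.
$$
By Lemma \ref{lem:squares}.1 this is a \emph{perfect matching}: every black or white vertex lies on exactly one of its edges. Choose sets $\sB$ and $\sW$ of representatives modulo $\LL$ for the black and the white vertices. Then
\begin{equation}\label{eq:vol}
\sharp\sB\,=\,\sharp\sW\,=\,\sharp P_\vv\,=\,\sum\det(\vb_i,\vb_j)\,,
\end{equation}
where the sum runs over the types $(i,j)$ whose cone contains $\vv$. If $\ZZ^N/\LL$ has no torsion, this number is the normalized volume $\vol$ of the convex hull of the classes of $\ve_1,\ldots,\ve_N$; see \cite{S1} Eq. (19).

Note that if $\vv$ is close enough to $-\vb_k$, then $k$ does not occur in the type of any edge of $P_\vv$.

\section{Hypergeometric families.}\label{sec:families}

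\ssnnl{}\label{forms}
We treat two cases together. In the \emph{regular case} all indices $1,\ldots,N$ are called \emph{ordinary}. In the \emph{confluent case} only $1,\ldots,N-1$ are ordinary. A list of non-zero vectors in $\ZZ^2$ which span $\RR^2$ and have non-zero sum is brought into the confluent case by appending minus that sum.

Take a parameter $\gamma_i\in\CC$ for every ordinary index. For $\vn\in\ZZ^N$ define affine functions of $s\in\CC^2$ by
$$
\ell_{i,\vn}(s)=\left\{\begin{array}{ll}
\vb_i\cdot s+\gamma_i+\vn_i&\textrm{if $i$ is ordinary,}\\
1&\textrm{otherwise.}
\end{array}\right.
$$
We write $\ell_{i,\vn}(s)=\beta_i\cdot s+\alpha_{i,\vn}$, so that $\beta_i$ is $\vb_i$ or $0$. The function $\ell_{i,\vn}$ depends on $\vn$ only through $\vn_i$, and
\begin{equation}\label{eq:shift}
\ell_{i,\vn+mB}(s)=\ell_{i,\vn}(s+m)\,.
\end{equation}

\ssnnl{ Definition.}\label{def:family}
Let $z=(z_1,z_2)$ and $\vt=(z_1\partial/\partial z_1,\,z_2\partial/\partial z_2)$. A \emph{hypergeometric family} is a collection $(F_\vn)_{\vn\in\ZZ^N}$ of functions, or formal series, in $z$ such that for all $i$, $\vn$, $m$
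\begin{equation}\label{eq:family}
\ell_{i,\vn}(\vt)\,F_\vn=F_{\vn-\ve_i}\,,\qquad F_{\vn+mB}=z^{-m}F_\vn\,.
\end{equation}
A \emph{dual family} is a collection $(G_\vn)$ such that
\begin{equation}\label{eq:dualfamily}
\ell_{i,\vn}(-\vt)\,G_{\vn-\ve_i}=G_\vn\,,\qquad G_{\vn+mB}=z^{m}G_\vn\,.
\end{equation}

\ssnnl{}\label{gkz}
This is the GKZ system in other coordinates. Take a variable $u_i$ for every ordinary index. Let $\LL'$ be the image of $\LL$ in the lattice $\ZZ^{\mathrm{ord}}$ of ordinary coordinates. Let $\cA=(\va_i)$ be the list of the classes of the $\ve_i$ in $\ZZ^{\mathrm{ord}}/\LL'$. With products and sums over ordinary indices, put
$$
z^m=\prod_iu_i^{m\cdot\vb_i}\,,\qquad
\Phi_\vn=F_\vn(z)\prod_iu_i^{\gamma_i+\vn_i}\,,\qquad
\vc_\vn=\sum_i(\gamma_i+\vn_i)\va_i\,.
$$
Then (\ref{eq:family}) says that $\partial\Phi_\vn/\partial u_i=\Phi_{\vn-\ve_i}$, and that $\Phi_\vn$ depends only on the class of the ordinary coordinates of $\vn$ modulo $\LL'$. Consequently $\Phi=\Phi_\vn$ satisfies the \emph{GKZ system with parameter $\vc_\vn$}:
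\begin{equation}\label{eq:gkz}
\prod_{\lambda_i>0}\Big(\frac{\partial}{\partial u_i}\Big)^{\lambda_i}\Phi=
\prod_{\lambda_i<0}\Big(\frac{\partial}{\partial u_i}\Big)^{-\lambda_i}\Phi\quad(\lambda\in\LL')\,,\qquad
\sum_i\va_i\,u_i\frac{\partial\Phi}{\partial u_i}=\vc_\vn\Phi\,.
\end{equation}
A parameter is \emph{non-resonant} if it does not lie in $\ZZ\cA+\CC\tau$ for any facet $\tau$ of the cone $\RR_{\geq0}\cA$. For the $\vc_\vn$ this condition is independent of $\vn$.

\section{The Kasteleyn system.}\label{sec:system}

\ssnnl{ Definition.}\label{def:weights}
For a square $e$ of type $(i,j)$ write $\ell_i=\ell_{i,\vp(e)}$ and $\ell_j=\ell_{j,\vp(e)}$, with constant terms $\alpha_i$ and $\alpha_j$. Put
$$
\wt(e)=\det(\beta_i,\beta_j)\in\ZZ_{\geq0}\,,\qquad
\sigma(e)=\sJ(\alpha_j\beta_i-\alpha_i\beta_j)\in\CC^2\,.
$$
Since $\sJ\big((\beta_i\cdot s)\beta_j-(\beta_j\cdot s)\beta_i\big)=\det(\beta_i,\beta_j)\,s$, we have
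\begin{equation}\label{eq:key}
\wt(e)\,s-\sigma(e)\;=\;\ell_i(s)\,\sJ\beta_j-\ell_j(s)\,\sJ\beta_i\,.
\end{equation}
Suppose $i$ and $j$ are ordinary. Then $\wt(e)$ is the critical weight of \cite{S1} 10.4, by Lemma \ref{lem:squares}.2. Moreover $\sigma(e)=\wt(e)s_e$, where the \emph{exponent} $s_e$ is the common zero of $\ell_i$ and $\ell_j$. If one of the two indices is not ordinary, then $\wt(e)=0$ and $\sigma(e)$ does not depend on $\gamma$.

\ssnnl{ Proposition.}\label{prop:telescope}
\textit{Let $F$ be a hypergeometric family and $G$ a dual family. Then for every white vertex $\vq$ and every black vertex $\vp$}
\begin{equation}\label{eq:local}
\sum_{e:\,\vq(e)=\vq}\big(\wt(e)\vt-\sigma(e)\big)F_{\vp(e)}=0\,,\qquad
\sum_{e:\,\vp(e)=\vp}\big(\wt(e)\vt+\sigma(e)\big)G_{\vq(e)}=0\,.
\end{equation}

\proof
Let $e$ have type $(i,j)$. Equations (\ref{eq:key}) and (\ref{eq:family}) give
$$
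\big(\wt(e)\vt-\sigma(e)\big)F_{\vp(e)}=F_{\vq(e)+\ve_j}\,\sJ\beta_j-F_{\vq(e)+\ve_i}\,\sJ\beta_i\,.
$$
By Lemma \ref{lem:squares}.1 these terms cancel in the sum around $\vq$. Next, $\ell_i=\ell_{i,\vq(e)+\ve_i}$ and $\vq(e)+\ve_i=\vp(e)-\ve_j$, and likewise with $i$ and $j$ interchanged. So (\ref{eq:key}) and (\ref{eq:dualfamily}) give
$$
\big(-\wt(e)\vt-\sigma(e)\big)G_{\vq(e)}=G_{\vp(e)-\ve_j}\,\sJ\beta_j-G_{\vp(e)-\ve_i}\,\sJ\beta_i\,,
$$
and these terms cancel in the sum around $\vp$.
\qed

\ssnnl{ Definition.}\label{def:system}
Represent each edge of the dimer model by the square $e$ with $\vp(e)\in\sB$. Write $\vq(e)=\bar\vq(e)+m_eB$ with $\bar\vq(e)\in\sW$ and $m_e\in\ZZ^2$. The \emph{Kasteleyn matrix} of a function $\omega$ on the edges has rows indexed by $\sW$, columns indexed by $\sB$ and entries
$$
K^\omega_{\vq,\vp}\;=\sum_{e:\;\bar\vq(e)=\vq,\;\vp(e)=\vp}\omega(e)\,z^{m_e}\,.
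$$
We write $K=K^\wt$. Since $\sigma$ has two components, $K^\sigma$ is a pair of matrices. The \emph{Kasteleyn system} is the system of differential equations
\begin{equation}\label{eq:system}
K\,\vt F\;=\;K^\sigma F
\end{equation}
for a column vector $F=(F_\vp)_{\vp\in\sB}$. The matrix $K$ is independent of $\gamma$, and $K^\sigma$ has degree $\leq1$ in $\gamma$.

By (\ref{eq:shift}) and (\ref{eq:family}), translating a square by $mB$ multiplies the expression $(\wt(e)\vt-\sigma(e))F_{\vp(e)}$ by $z^{-m}$. So the first equation in (\ref{eq:local}) says that \emph{the restriction of a hypergeometric family to $\sB$ solves the Kasteleyn system.}

\ssnnl{ Proposition.}\label{prop:pairing}
\textit{For a hypergeometric family $F$ and a dual family $G$ the expression
$$
\langle G,F\rangle\;=\sum_{e\bmod\LL}\wt(e)\,G_{\vq(e)}F_{\vp(e)}\;=\sum_{\vq\in\sW,\,\vp\in\sB}G_\vq\,K_{\vq,\vp}\,F_\vp
$$
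satisfies $\vt\langle G,F\rangle=0$.}

\proof
We have
$$
\vt\langle G,F\rangle=\sum_eG_{\vq(e)}\,\big(\wt(e)\vt-\sigma(e)\big)F_{\vp(e)}
+\sum_eF_{\vp(e)}\,\big(\wt(e)\vt+\sigma(e)\big)G_{\vq(e)}\,.
$$
Each term is unchanged when $e$ is translated by an element of $\LL$. Group the first sum by white vertices and the second by black vertices, and apply (\ref{eq:local}).
\qed

\ssnnl{}\label{homogeneous}
In the regular case $z^{m_e}=\vu^{\vp(e)-\bar\vq(e)}u_{i(e)}^{-1}u_{j(e)}^{-1}$. So, after multiplying rows and columns by monomials, $K$ is the transpose of Stienstra's matrix $\KK^{\mathrm{crit}}(u_1^{-1},\ldots,u_N^{-1})$. Let $\gamma(e)$ be the vector with coordinates $\ell_{k,\vp(e)}(s_e)$, $k=1,\ldots,N$. It is the unique vector in $\gamma+\vp(e)+\LL\otimes\CC$ whose coordinates $i(e)$ and $j(e)$ vanish. Since $\vu^{\gamma(e)}=\vu^{\gamma+\vp(e)}z^{s_e}$, the system (\ref{eq:system}), written for the functions $\Phi_\vp$ of \ref{gkz}, is Equation (\ref{eq:intro}).

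\ssnnl{ Example.}\label{ex:cubic}
Let $\vb_1,\ldots,\vb_4$ be $(0,-1)$, $(1,0)$, $(1,2)$, $(-2,-1)$. The matrix in \cite{S1} 10.7, with rows for the black vertices, is
$$
\KK^{\mathrm{crit}}=\left[\begin{array}{ccc}
2u_1u_4&3u_3u_4&u_1u_3\\
2u_2u_3&u_2u_4&3u_3u_4\\
u_1u_2+3u_3u_4&2u_2u_3&2u_1u_4
\end{array}\right].
$$
Let $\xi$ be a root of $u_1+u_3\xi+u_4\xi^2+u_2\xi^3$ and let $\nu\neq0,1,2$. The three black vertices carry the contiguous functions $\xi^\nu/\nu$, $\xi^{\nu-2}/(\nu-2)$ and $\xi^{\nu-1}/(\nu-1)$. For the third column (\ref{eq:intro}) reads
\begin{eqnarray*}
\frac{\xi^\nu}{u_1u_3}\Big(\dlog\xi-\dlog\frac{u_4}{u_2}\Big)
+\frac{\xi^{\nu-2}}{u_3u_4}\Big(3\dlog\xi-\dlog\frac{u_1}{u_2}\Big)&&\\
+\;\frac{\xi^{\nu-1}}{u_1u_4}\Big(2\dlog\xi-\dlog\frac{u_3}{u_2}\Big)&=&0\,.
\end{eqnarray*}
Put $t_1=u_1$, $t_2=u_2\xi^3$, $t_3=u_3\xi$, $t_4=u_4\xi^2$. Up to non-zero factors the equations for the three columns state that
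$$
\frac{t_1+t_3}{t_2+t_4}\,,\qquad\frac{t_2+t_3+t_4}{t_1}\,,\qquad\frac{t_1+t_3+t_4}{t_2}
$$
have differential $0$. All three quotients are indeed equal to $-1$.

\section{Perfect matchings and the inverse Kasteleyn matrix.}\label{sec:inverse}

\ssnnl{}\label{generic}
Fix $\vv$ with irrational slope. In the confluent case take it close to $-\vb_N$. Then all edges in $P_\vv$ have two ordinary indices. Let $\FF_\vv$ be the field of formal series $\sum_{m\in\ZZ^2}a_mz^m$ which, for every real $t$, have only finitely many non-zero terms with $\vv\cdot m\leq t$. It contains $\CC(z)$.

We call $\gamma$ \emph{generic} if $\ell_{k,\vp(e)}(s_e)\notin\ZZ$ for all $e\in P_\vv$ and all ordinary $k$ different from $i(e)$ and $j(e)$. In this expression $\gamma_k$ has coefficient $1$. So the generic parameters form the complement of a countable union of hyperplanes.

\ssnnl{ Lemma.}\label{lem:distinct}
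\textit{If $\gamma$ is generic and $e,e'$ are different edges in $P_\vv$, then $s_e-s_{e'}\notin\ZZ^2$.}

\proof
Suppose $s_{e'}=s_e+m$ with $m\in\ZZ^2$. For $k\in\{i(e'),j(e')\}$ we get $\ell_{k,\vp(e)}(s_e)\in\ZZ$. So $e$ and $e'$ have the same type $(i,j)$. By (\ref{eq:shift}) the points $\vp(e')+mB$ and $\vp(e)$ have the same coordinates $i$ and $j$. Now Lemma \ref{lem:squares}.2 gives $e'+mB=e$.
\qed

\ssnnl{ Definition.}\label{def:series}
For $n\in\ZZ$ let $\rho(n)$ be the residue of $\Gamma(x+1)$ at $x=n$. Thus $\rho(n)=0$ for $n\geq0$, $\rho(-1)=1$ and $\rho(n)=n\rho(n-1)$. For generic $\gamma$ and $e\in P_\vv$ of type $(i,j)$ put
\begin{eqnarray*}
F^e_\vn&=&\sum_{s\in s_e+\ZZ^2}z^{s}\;\prod_{k=1}^N\frac{1}{\Gamma(\ell_{k,\vn}(s)+1)}\,,\\
G^e_\vn&=&\sum_{s\in s_e+\ZZ^2}z^{-s}\,\rho(\ell_{i,\vn}(s))\,\rho(\ell_{j,\vn}(s))\prod_{k\neq i,j}\Gamma(\ell_{k,\vn}(s)+1)\,.
\end{eqnarray*}
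The first is a $\Gamma$-series in the sense of \cite{gkz1}. The numbers $\ell_{i,\vn}(s)$ and $\ell_{j,\vn}(s)$ are integers. Both are $\geq0$ in a non-zero term of $F^e_\vn$, and both are $\leq-1$ in a non-zero term of $G^e_\vn$. As $\vv$ is a positive combination of $\vb_i$ and $\vb_j$, it follows that
$$
F^e_\vn\in z^{s_e}\FF_\vv\,,\qquad G^e_\vn\in z^{-s_e}\FF_\vv\,.
$$
The recursions for $\Gamma$ and $\rho$, together with (\ref{eq:shift}), show that $F^e$ is a hypergeometric family and $G^e$ is a dual family. We use these series only formally.

\ssnnl{ Theorem.}\label{thm:inverse}
\textit{The determinant of $K$ is not identically zero. For generic $\gamma$ the square matrix $Y=(F^e_\vp)_{\vp\in\sB,\,e\in P_\vv}$ is a fundamental matrix of the Kasteleyn system, and in $\FF_\vv$}
\begin{equation}\label{eq:inverse}
(K^{-1})_{\vp,\vq}\;=\;\sum_{e\in P_\vv}\frac{1}{\wt(e)}\,F^e_\vp\,G^e_\vq\,.
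\end{equation}
\textit{In particular the right-hand side is a rational function which does not depend on $\gamma$.}

\proof
Let $e,e'\in P_\vv$. The series $\langle G^{e'},F^e\rangle$ lies in $z^{s_e-s_{e'}}\FF_\vv$ and is killed by $\vt$, by Proposition \ref{prop:pairing}. If $e\neq e'$ it has no constant term, by Lemma \ref{lem:distinct}, and so it vanishes. If $e=e'$ it equals its constant term, which we now compute.

Let $e$ have type $(i,j)$. The constant term is a sum over the pairs $(f,s)$, with $f$ a square modulo $\LL$ and $s\in s_e+\ZZ^2$. The summand is $\wt(f)$ times the coefficient of $z^{-s}$ in $G^e_{\vq(f)}$ times the coefficient of $z^s$ in $F^e_{\vp(f)}$. By (\ref{eq:shift}) we may instead fix $s=s_e$ and let $f$ run through all squares of $\cS$. A non-zero summand requires
$$
\ell_{k,\vq(f)}(s_e)\leq-1\quad\textrm{and}\quad\ell_{k,\vp(f)}(s_e)\geq0\qquad\textrm{for }k=i,j\,.
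$$
The coordinates of $\vp(f)-\vq(f)$ are $0$ or $1$. So $f$ has type $(i,j)$ and $\ell_{k,\vp(f)}(s_e)=0$ for $k=i,j$. By Lemma \ref{lem:squares}.2 this forces $f=e$. For $k\neq i,j$ the points $\vp(e)$ and $\vq(e)$ have the same $k$-th coordinate, and the corresponding $\Gamma$-factors cancel. What remains is $\wt(e)\rho(-1)^2/\Gamma(1)^2=\wt(e)$.

With $Z=(G^e_\vq)_{e\in P_\vv,\,\vq\in\sW}$ we have shown
$$
Z\,K\,Y\;=\;\mathrm{diag}\big(\wt(e)\big)_{e\in P_\vv}\,.
$$
The three matrices on the left are square, by (\ref{eq:vol}), and the right-hand side is invertible. After removing the factors $z^{\pm s_e}$ this is an identity over the field $\FF_\vv$. So all three matrices are invertible, and (\ref{eq:inverse}) follows. The columns of $Y$ are solutions by \ref{def:system}.
\qed

\ssnnl{ Example.}\label{ex:hexagon}
Take $\vb_1=(1,0)$, $\vb_2=(0,1)$, $\vb_3=(-1,-1)$. The dimer model is the hexagonal lattice, with $\sB=\{0\}$, $\sW=\{-\ve_1-\ve_2\}$ and three edges.

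In the regular case $K=1+z_1+z_2$. Take $\vv$ in the first quadrant and put $g=\gamma_1+\gamma_2+\gamma_3$. The two series in (\ref{eq:inverse}) are
$$
z_1^{-\gamma_1}z_2^{-\gamma_2}\,K^g/\Gamma(g+1)\qquad\textrm{and}\qquad z_1^{\gamma_1}z_2^{\gamma_2}\,K^{-g-1}\,\Gamma(g+1)\,.
$$

In the confluent case $K=1$. The edges of types $(1,2)$, $(2,3)$, $(3,1)$ have $\sigma=(-\gamma_1,-\gamma_2)$, $(1,0)$, $(0,1)$. The Kasteleyn system is $\vt F=(z_1-\gamma_1,\,z_2-\gamma_2)F$, with solution $z_1^{-\gamma_1}z_2^{-\gamma_2}e^{z_1+z_2}$.

\section{The Kasteleyn system and the GKZ system.}\label{sec:main}

\ssnnl{}\label{cited}
We need three results from the literature. Assume that $\ZZ^N/\LL$ has no torsion and that the vectors $\va_i$ are distinct and non-zero. For a parameter $\vc$ let $M_\cA(\vc)$ be the module defined by (\ref{eq:gkz}) over the ring of differential operators with coefficients in $\CC(\vu)$.
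\begin{enumerate}
\item (\cite{A} Theorem 5.15) For non-resonant $\vc$ the dimension of $M_\cA(\vc)$ over $\CC(\vu)$ is the normalized volume of the convex hull of $\cA\cup\{0\}$.
\item (\cite{SW} Theorem 4.1) For non-resonant $\vc$ the module $M_\cA(\vc)$ is irreducible.
\item (\cite{S2}, which builds on \cite{DS}) In the regular case the principal $\cA$-determinant of \cite{gkz2} is $E_\cA=\pm\det\big(u_1\cdots u_N\,\KK^{\mathrm{crit}}(u_1^{-1},\ldots,u_N^{-1})\big)$.
\end{enumerate}
The volume in 1. is the number $\vol$ of \ref{matching}. In the confluent case this holds because the quotient map $\ZZ^N/\LL\rightarrow\ZZ^{\mathrm{ord}}/\LL'$ identifies the affine lattice of level $1$ with $\ZZ\cA$, and sends the classes of the $\ve_i$ to $\cA\cup\{0\}$.

\ssnnl{ Theorem.}\label{thm:main}
\textit{Let $B$ be as in \ref{notation}, let $\cS$ be any perfect surface for $B$, and consider either the regular or the confluent case.
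\begin{enumerate}
\item For every $\gamma$ the Kasteleyn system $K\,\vt F=K^\sigma F$ is completely integrable. Its solutions form a local system of rank $\sharp\sB$ on the set $\{z\in(\CC^*)^2\,|\,\det K(z)\neq0\}$.
\item For every $\gamma$, every solution $F$ and every $\vp\in\sB$, the function $\Phi_\vp$ of \ref{gkz} satisfies the GKZ system with parameter $\vc_\vp$.
\item Under the assumptions of \ref{cited}, and for non-resonant parameters, the Kasteleyn system is equivalent to the GKZ system. More precisely, for every $\vp\in\sB$ the map $F\mapsto\Phi_\vp$ comes from an isomorphism of differential modules over $\CC(\vu)$. So near a general point it is a bijection between the solution spaces.
\item Under the same assumptions on $\cA$, in the regular case, $\det K$ is $\pm E_\cA$ times a Laurent monomial in $\vu$. So for every $\gamma$ the system has no poles on the torus outside the zero locus of the principal $\cA$-determinant.
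\end{enumerate}}

\proof
Write the system as $\vt_tF=\Omega_tF$ for $t=1,2$, where $(\Omega_1,\Omega_2)=K^{-1}K^\sigma$. The entries of $\Omega_t$ lie in the ring
$$
R=\CC[\gamma][z_1^{\pm1},z_2^{\pm1},(\det K)^{-1}]\,.
$$
We use the following observation. \emph{If a matrix $X$ over $R$ satisfies $XY=0$ for all generic $\gamma$, then $X=0$.} Indeed, $Y$ is invertible by Theorem \ref{thm:inverse}, and the generic parameters are Zariski dense.

From $\vt_1\vt_2Y=\vt_2\vt_1Y$ we see that the curvature
$$
\vt_1\Omega_2-\vt_2\Omega_1+\Omega_2\Omega_1-\Omega_1\Omega_2
$$
annihilates $Y$. So it vanishes for all $\gamma$. This proves 1.

The Euler equations in (\ref{eq:gkz}) hold for $\Phi_\vp$ by construction. After division by a monomial in $\vu$, each of the other equations becomes a differential equation for $F_\vp$. Its coefficients are polynomials in $\gamma$ and Laurent polynomials in $z$. Eliminate all derivatives by means of $\vt_tF=\Omega_tF$. On solutions of the Kasteleyn system the equation then takes the form $XF=0$, with $X$ a row vector over $R$. For generic $\gamma$ the columns of $Y$ come from hypergeometric families, so they satisfy the equation by \ref{gkz}. Hence $XY=0$ and $X=0$. This proves 2.

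By 1. the Kasteleyn system, written for the functions $\Phi_\vp$, defines a differential module $M$ over $\CC(\vu)$ with basis $(\Phi_\vp)_{\vp\in\sB}$. By 2. there is a homomorphism $M_\cA(\vc_\vp)\rightarrow M$ which sends the generator to the basis element $\Phi_\vp$. It is not zero, so it is injective by \ref{cited}.2. Both sides have dimension $\vol$, by \ref{cited}.1 and (\ref{eq:vol}). This proves 3.

Statement 4 follows from \ref{homogeneous} and \ref{cited}.3.
\qed

\ssnnl{ Remark.}
One lattice $\LL$ may have several perfect surfaces; see \cite{S1} 9.4. Theorem \ref{thm:main}.3 shows that for non-resonant parameters their Kasteleyn systems differ by a rational gauge transformation. At resonant parameters the rank of the GKZ system may exceed $\vol$. The Kasteleyn system has the same rank for all $\gamma$, and I do not claim that the two are equivalent there.

\section{Contiguity and Kasteleyn determinants.}\label{sec:contiguity}

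In this section we are in the regular case. We first recall why a vertex of the secondary polygon comes from only one perfect matching. This is known (see \cite{Br} and \cite{S1} 9.3), and we include a proof for perfect surfaces.

\ssnnl{ Lemma.}\label{lem:corner}
\textit{If $P$ is a perfect matching with $\sum_{e\in P}m_e=\sum_{e\in P_\vv}m_e$, then $P=P_\vv$.}

\proof
Put $x(P)=\sum_{e\in P}(\ve_{i(e)}+\ve_{j(e)})$. This equals $\sum_\sB\vp-\sum_\sW\vq-(\sum_{e\in P}m_e)B$. So the vectors $x(P)$ of any two perfect matchings differ by an element of $\LL$.

Consider the sides parallel to $\ve_k$ which have a white end point. Each lies in two squares, at most one of which belongs to a given perfect matching. Each square with index $k$ has exactly one such side. So Lemma \ref{lem:squares}.2 gives
$$
x(P)_k\;\leq\;\textstyle{\frac12}\sum_j|\det(\vb_k,\vb_j)|\,.
$$
Suppose $\vb_k$ spans one of the two rays of the secondary fan adjacent to $\vv$. Then $P_\vv$ contains the squares with indices $k$ and $j$ exactly when $\vb_j$ and $\vv$ lie strictly on the same side of the line $\RR\vb_k$. Since $\sum_j\vb_j=0$, the bound is attained by $P_\vv$.

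Now let $P\neq P_\vv$ satisfy the hypothesis. The symmetric difference of $P$ and $P_\vv$ consists of disjoint cycles. Switching $P_\vv$ along one cycle changes $x$ by a vector $mB$, with $m\cdot\vb_k\leq0$ for both adjacent rays. The vectors $m$ add up to $0$ and the two rays are linearly independent. So every $m$ is $0$, and each cycle lifts to a simple closed polygon in $\pi(\cS)$.

Let $\phi(e)$ be the angle from $\vv$ to the diagonal $\vb_{i(e)}+\vb_{j(e)}$. Take it in $(-\pi,\pi)$ for $e\in P_\vv$ and in $(0,2\pi)$ otherwise. If $e\in P_\vv$ and $f\notin P_\vv$ have a black or white vertex in common, then $0<\phi(f)-\phi(e)<2\pi$, by Lemma \ref{lem:squares}.1. Traverse the polygon so that the edges of $P_\vv$ run from black to white. The turning angle is $\phi(f)-\phi(e)-\pi$ at a white vertex and $\phi(e)-\phi(f)+\pi$ at a black vertex. These angles add up to $0$. For a simple closed polygon the sum must be $\pm2\pi$, so we have a contradiction.
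\qed

\ssnnl{ Definition.}
Fix an index $k$. Let $K^{(k)}$ be the Kasteleyn matrix for the weights $\wt(e)\,\gamma(e)_k$, with $\gamma(e)$ as in \ref{homogeneous}. These weights are the $3\times3$-determinants formed by the coefficients of $\ell_{i(e),\vp(e)}$, $\ell_{j(e),\vp(e)}$ and $\ell_{k,\vp(e)}$. Take $\vv$ close to $-\vb_k$ and put
$$
h_k(\gamma)=\prod_{e\in P_\vv}\gamma(e)_k\,.
$$
This is a product of $\sharp\sB$ affine functions of $\gamma$. By the last sentence of \ref{matching}, $\gamma_k$ has coefficient $1$ in each of them.

\ssnnl{ Theorem.}\label{thm:contiguity}
\textit{For every $\gamma$ the matrix $K^{-1}K^{(k)}$ maps solutions of the Kasteleyn system with parameter $\gamma$ to solutions with parameter $\gamma-\ve_k$. On the functions $\Phi_\vp$ this map is $\partial/\partial u_k$. Moreover
$$
\det K^{(k)}\;=\;h_k(\gamma)\,D_k(z)\,,
$$
where $D_k$ is a non-zero Laurent polynomial which does not depend on $\gamma$. So the map is an isomorphism if and only if $h_k(\gamma)\neq0$, and then its inverse is $(K^{(k)})^{-1}K$.}

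\proof
For a solution $F$ put $F'_\vp=\ell_{k,\vp}(\vt)F_\vp$. By \ref{gkz} this corresponds to $\partial\Phi_\vp/\partial u_k$. From (\ref{eq:system}) we get $KF'=K^\omega F$ with
$$
\omega(e)=\wt(e)\,\alpha_{k,\vp(e)}+\vb_k\cdot\sigma(e)=\wt(e)\,\gamma(e)_k\,.
$$
Thus $F'=CF$ with $C=K^{-1}K^{(k)}$.

If $(F_\vn)$ is a hypergeometric family for $\gamma$, then $(F_{\vn-\ve_k})$ is one for $\gamma-\ve_k$, and its restriction to $\sB$ is $F'$. The observation in the proof of Theorem \ref{thm:main} therefore gives, for all $\gamma$ and for $t=1,2$,
\begin{equation}\label{eq:gauge}
\vt_tC\;=\;\Omega_t(\gamma-\ve_k)\,C-C\,\Omega_t(\gamma)\,.
\end{equation}
This proves the first two assertions.

The determinant of a Kasteleyn matrix is a signed sum over perfect matchings. By Lemma \ref{lem:corner} the monomial of $P_\vv$ has coefficient $\pm h_k(\gamma)\prod_{e\in P_\vv}\wt(e)$ in $\det K^{(k)}$. So $\det C\neq0$ whenever $h_k(\gamma)\neq0$, and for such $\gamma$ Equation (\ref{eq:gauge}) yields
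$$
\vt_t\log\det C\;=\;\mathrm{tr}\,\Omega_t(\gamma-\ve_k)-\mathrm{tr}\,\Omega_t(\gamma)\,.
$$
The right-hand side does not depend on $\gamma$, because $\Omega_t$ has degree $\leq1$ in $\gamma$. Hence the Laurent polynomials $\det K^{(k)}$ for any two such parameters are proportional. Comparing the coefficients of the monomial of $P_\vv$ shows that $\det K^{(k)}/h_k(\gamma)$ is independent of $\gamma$. The resulting identity is polynomial in $\gamma$, so it holds for all $\gamma$.
\qed

\end{document}
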